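# Crystalline Order and the Onset of Adsorption in the Bose–Hubbard Model for Helium on Graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first layer of ⁴He on graphene has been mapped onto hard-core bosons on a triangular lattice, with hopping $t$, nearest-neighbor repulsion $V$ and second-neighbor attraction $V'$. Mean-field theory places it in the commensurate C1/3 solid. We prove that this model has three-sublattice long-range order for $V\ge 39t$, in an explicit range of attractions and chemical potentials. The result covers the published Hartree–Fock, quantum Monte Carlo and Møller–Plesset parameters. We also show that the onset of adsorption is controlled by the ratio $|V'|/t$, with threshold exactly 2 at $V=\infty$. Below the threshold the density rises continuously from zero. For $|V'|\ge2t$ and sufficiently large $V$, a first-order transition leads directly from the vacuum to the solid, with no liquid in between. The published parameter sets fall on both sides of this threshold, and the Monte Carlo set lies on it.

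## I. Introduction

### A. The first helium layer as a lattice problem

Helium atoms on graphene bind to the hexagon centers, which form a triangular lattice. Yu *et al.* [1] reduced the first layer to hard-core bosons with

$$H=-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+\mathrm{h.c.})+V\sum_{\langle ij\rangle}n_in_j-W\sum_{\langle\langle ij\rangle\rangle}n_in_j-\mu N. \tag{1}$$

We write $W=-V'>0$ and set $k_B=1$. They obtained the parameters in Table I from Hartree–Fock (HF), density functional (DFT), quantum Monte Carlo (QMC) and Møller–Plesset (MP2) calculations. All four sets were assigned to the C1/3 solid, in which one of the sublattices A, B, C is filled. The assignment used the mean-field diagram for $V'=0$ at a single chemical potential.

Later work on Eq. (1) includes $V'$ but remains at mean-field level [2,3]. The case $V'=0$ has been studied numerically in detail [4,5]. In the continuum, the liquid was found only slightly above the solid in energy [6]. One study reported a low-coverage phase that depends on the helium–carbon potential [7], while others find no superfluid there [8,9].

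Existing proofs of order use contour expansions [10–12] or energy bottlenecks [13]. They require the hopping to be smaller than the classical defect energies by an unspecified factor, so they do not decide any entry of Table I. Near the onset of adsorption these energies are of order $W$, which is comparable to $t$.

### B. Approach and main results

Let $E(N)$ be the lowest energy of $N$ atoms at $\mu=0$. Adsorption begins at $\mu_c=\inf_N E(N)/N$: the ground-state energy density vanishes for $\mu\le\mu_c$ and is negative for $\mu>\mu_c$.

**Theorem 1 (onset).** Let $12t\le V\le\infty$, $\Delta=2V+6W$ and $\gamma=(6t^2/\Delta)(1-114t^2/\Delta^2)$.

(a) If $W<2t-2t^2/(V-2t)$, then $\mu_c=-6t$ and the density rises continuously from zero.

(b) If $W\ge2t$, then $-3W-6t^2/(V-2t)\le\mu_c\le-3W-\gamma$.

(c) If $W\ge2t$ and $V=\infty$, the ground state on a commensurate torus is the vacuum for $\mu<-3W$. For $\mu>-3W$ the ground space is spanned by the three perfect C1/3 crystals.

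To study symmetry breaking, take a large regular hexagon $\Lambda$ and fix all sites outside it in crystal A. The particle number in $\Lambda$ is free. The order parameter is $m=\langle n_A-(n_B+n_C)/2\rangle$, formed from the mean sublattice occupations in $\Lambda$.

**Theorem 2 (order at the physical couplings).** Suppose that

$$V\ge39t,\qquad t\le W\le\tfrac72t,\qquad 23t-\tfrac{15}2W\le\mu\le3V-59t .$$

Then every ground state has $m\ge0.23$ once $\Lambda$ is large enough.

**Theorem 3 (direct transition).** For each ratio $W/t\ge2$ there are constants $v_0$ and $c$ with the following property. If $V\ge v_0t$ and $\mu_c\le\mu\le V/2$, then in every ground state in $\Lambda$ the expected fraction of sites differing from crystal A is at most $ct/V$.

The other two boundary crystals give translated states, so Theorems 2 and 3 each yield three distinct ordered ground states.

| Set | $t$ | $V$ | $W$ | $W/t$ | $\mu_c$ | Window of Theorem 2 |
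|---|---|---|---|---|---|---|
| DFT | 1.10 | 21.4 | 1.36 | 1.24 | −6.60, continuous | not covered |
| HF | 1.45 | 69.7 | 2.08 | 1.43 | −8.70, continuous | 17.8 to 123.5 |
| QMC | 1.38 | 54.3 | 2.76 | 2.00 | −8.51 to −8.37 | 11.1 to 81.4 |
| MP2 | 0.59 | 51.5 | 1.97 | 3.34 | −5.96 to −5.92 | −1.2 to 119.6 |

*Table I. Parameters from Ref. [1] and the consequences of Theorems 1 and 2. Energies are in kelvin.*

Theorem 1 follows from a sum of squares of the Rokhsar–Kivelson type [14,15]. The point $W=2t$ is a two-dimensional analogue of the ferromagnetic point of the constrained XXZ chain [16].

For Theorems 2 and 3 we erase defects and compare energies, as in Ref. [13], using the domain shifts of classical hard-core gases [17]. The added step is to erase a region of random size. Defects just outside the region are then paid for by their own energy in the larger regions. This averaging is modeled on hole filling in elliptic regularity theory [18].

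### C. Consequences for the phase diagram

The four parameter sets do not describe the same submonolayer film. With HF or DFT parameters, phases of arbitrarily low density precede the solid. With QMC or MP2 parameters, the crystal binds each atom more strongly than the bottom of the one-particle band, $-6t$. Their ground states below filling $1/3$ contain a large crystalline fraction (Sec. III).

In the regime of Theorem 3, the density jumps at $\mu_c$ from $0$ to $1/3+O(t/V)$. Any lower coverage has the energy of a mixture of vacuum and solid.

### D. Outline

Section II gives local bounds on the energy, and Sec. III proves Theorem 1. Section IV derives the erasure inequality, which is applied in Secs. V and VI. Two appendices contain the geometry.

## II. Local form of the Hamiltonian

Distances are graph distances, and $S^+$ denotes a set $S$ together with its neighbors. A *contact* is an occupied nearest-neighbor pair. We write $j_x$ for the number of contacts of an atom at $x$, and $k_y$ for the number of occupied neighbors of an empty site $y$. Put $\delta=\mu+3W$.

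### A. Diagonal energy

An elementary triangle is *good* if it holds exactly one atom. Its *label* is the sublattice of that atom. Good triangles that share an edge have the same label.

A site is good if its six triangles are good. It is then either an atom without contacts or an empty site with three alternate neighbors occupied. All other sites are *bad*. A *cluster* is a maximal set of bad sites linked through bad triangles.

The neighbors of a site $v$ form two triples of mutual second neighbors. Let $\nu_v$ count those triples that hold one or two atoms. Thus $\nu_v\ge1$ unless the neighbors are all empty, all occupied, or alternating. Each site lies in six triples and each second-neighbor pair in two, so

$$3N-\sum_{\langle\langle ij\rangle\rangle}n_in_j=\tfrac12\sum_v\nu_v .$$

The diagonal energy, measured from that of a perfect crystal, is therefore $U=\sum_vU_v$, with

$$U_v=\frac W2\nu_v+\frac13\sum_{\triangle\ni v}\Big[\frac V4n_\triangle(n_\triangle-1)+\frac\delta6(1-n_\triangle)\Big]. \tag{2}$$

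Here $n_\triangle$ counts the atoms on a triangle. The term $U_v$ depends only on $\{v\}^+$ and vanishes at good sites. We write $U(S)=\sum_{v\in S}U_v$.

For $\delta\ge0$, fix $\tau\ge0$ and set $M=V/2-\delta/6-\tau$. Redistribute the triangle energies as follows:

- An empty triangle gives $\delta/18$ to each corner.
- A doubly occupied triangle gives $\tau$ to its empty corner.
- Every triangle gives $M/2$ to both ends of each of its contacts.

No triangle gives more than it has. Hence each cluster $K$ satisfies $U(K)\ge\sum_{v\in K}\beta_v$, with *budgets*

$$\beta_v=\frac W2\nu_v+\begin{cases}\delta e_v/18+\tau d_v,& v\text{ empty},\\ Mj_v,& v\text{ occupied}.\end{cases} \tag{3}$$

The numbers $e_v$ and $d_v$ count the empty and doubly occupied triangles at an empty site. They obey $e_v-d_v=6-2k_v$.

### B. Hopping

If a hop connects configurations $\sigma$ and $\sigma'$, every density matrix satisfies

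$$-2t\,\mathrm{Re}\,\rho_{\sigma\sigma'}\ge-a\,\rho_{\sigma\sigma}-a'\rho_{\sigma'\sigma'}\qquad\text{whenever } a,a'>0,\ aa'=t^2. \tag{4}$$

We call this replacement *cutting* the hop, and we call $a$ and $a'$ the *costs* of its two directions.

Fix $1\le X\le Y$. If the moving atom has contacts in both positions or in neither, both costs are $t$. Otherwise the hop that creates the contacts costs $t/\lambda$ and its reverse costs $\lambda t$. We take $\lambda=Y$ if two of these contacts are $120^\circ$ apart, and $\lambda=X$ otherwise.

For an atom without contacts, the hop to $y$ then costs:

- $t$ if $k_y=1$;
- $t/Y$ if $y$ is good, in which case we call the hop a *birth*;
- at most $t/X$ otherwise.

A bad empty site is adjacent to at most two atoms without contacts, and to at most one if $d_y\ge1$.

For an atom with contacts, a *side hop* ends next to one of its contacts and costs $t$. Any other hop costs $\lambda t$ if $k_y=1$, and $t$ if $k_y\ge2$. Table II lists the cases.

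| Contacts | Side hops | Other hops | $\lambda$ |
|---|---|---|---|
| one | 2 | 3 | $X$ |
| two, at $60^\circ$ | 2 | 2 | $X$ |
| two at $120^\circ$, or three consecutive | $\le3$ | 1 | $Y$ |
| any other pattern | $\le4$ | 0 | – |

*Table II. Hops available to an atom with contacts.*

## III. Onset of adsorption

### A. Lower bound

Set $\mu=0$ and cut every hop, with $X=V/6t\ge2$ and $Y=V/t-2$. Charge $t$ to each empty site with $k=1$, toward the hop that enters it.

By Table II, the remaining cost of an atom is at most $(3X-1)t$ if it has one contact, and at most $(Y+2)t$ if it has more. Its share $Vj/2$ of the repulsion covers both cases. Therefore

$$H+3WN\ \ge\ \Big(\frac W2-t\Big)N_1+\Big(\frac W2-\frac{2t}X\Big)N_2-\frac{3t}YN_3 . \tag{5}$$

Here $N_1$ counts empty sites with $k=1$, $N_2$ counts bad empty sites with $2\le k\le5$, and $N_3$ counts good empty sites. Since $N_3\le2N$, the lower bound in Theorem 1(b) follows.

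At $V=\infty$ contacts are forbidden, and Eq. (5) holds with $1/X=1/Y=0$. For $W\ge2t$ it gives $H+3WN\ge0$. The perfect crystals allow no hops and attain equality. They are also the only configurations of maximal filling. This proves part (c).

For part (a), use the identity $6N=\sum_{y\text{ empty}}k_y+2N_c$, where $N_c$ counts contacts. Multiply it by $t-W/2$ and add it to Eq. (5). The coefficient of $N_1$ becomes zero. Contacts and all empty sites with $k\ge2$ acquire positive coefficients. Thus $H+6tN\ge0$, and comparison with a single atom gives $\mu_c=-6t$.

Suppose the density did not tend to zero as $\mu\downarrow-6t$. A limit of translation-invariant ground states would have positive density and zero density of $H+6tN$. It would contain no contacts and no empty site with $k\ge2$.

The nonnegative local remainders dropped in Eq. (4) would also vanish. Local configuration probabilities would then be invariant under hops of cost $t$. But a finite sequence of such hops brings two atoms next to a common site, which is a contradiction. This proves part (a).

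### B. Trial state

Call a set $D$ of single-atom displacements of the crystal admissible if the displaced atoms start at least three superlattice steps apart. Distinct admissible sets give distinct configurations, with excess energy $\Delta|D|$. Take

$$|\Psi\rangle=\sum_D\alpha^{|D|}|D\rangle,\qquad \alpha=t/\Delta .$$

Let $n_+(D)$ be the number of displacements that can be added to $D$. Then $\langle|D|\rangle=\alpha^2\langle n_+\rangle\le6N\alpha^2$. Each displacement excludes at most $19\times6=114$ of the $6N$ possibilities, so $n_+\ge6N-114|D|$.

All hopping contributions are nonpositive. Keeping those that add or remove one displacement gives

$$\langle H+3WN\rangle\le(\Delta\alpha^2-2t\alpha)\langle n_+\rangle\le-\gamma N. \tag{6}$$

This completes Theorem 1. The upper bound $\mu_c\le-3W-\gamma$ holds for every $W$.

At any filling $f\le1/3$, a patch of this state surrounded by vacuum has energy at most $-3W-\gamma$ per atom in the thermodynamic limit. For $W\ge2t$, Eqs. (5) and (6) therefore force the ground state at that filling to obey

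$$\frac{3t}Y\langle N_3\rangle-\Big(\frac W2-\frac{2t}X\Big)\langle N_2\rangle\ge\gamma N. \tag{7}$$

For the QMC set this gives $\langle N_3\rangle\ge0.81N$ and $\langle N_2\rangle\le0.14N$. For MP2 the bounds are $0.87N$ and $0.03N$. A perfect crystal has $N_3=2N$, and a gas of isolated atoms has $N_3=0$.

## IV. A variational Peierls inequality

### A. Freezing and erasing a region

Let $\mathrm{cl}(S)$ be $S$ together with every cluster that meets it. Choose a root site $o$ and define the connected sets

$$S_0=\mathrm{cl}(\{o\}^+),\qquad S_s=\mathrm{cl}(S_{s-1}^+).$$

Fix $s$. Any configuration that agrees with $\sigma$ on $S_s^+$ has the same set $S_s$. Configuration space therefore splits into *blocks*, within each of which the occupations on $S_s^+$ are frozen and all others in $\Lambda$ are free. A hop leaves its block exactly when it has an endpoint in $S_s^+$. Let $Q_s(\sigma)$ be the total cost of these hops.

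**Lemma 1.** Each block has an isometry $\mathcal J$ into the Hilbert space of $\Lambda$ such that $\mathcal J^\dagger H\mathcal J=H_{\rm block}-U(S_s)$, where $H_{\rm block}$ is the compression of $H$ to the block.

The isometry replaces $S_s$ by perfect crystal. It is constructed in Appendix A.

Let $\rho$ be the Gibbs state at temperature $T$, or any ground state if $T=0$. Let $p_b$ be the block probabilities and $\rho_b$ the conditional states. We use three facts.

1. Cutting the hops between blocks gives $\langle H\rangle\ge\sum_bp_b\mathrm{Tr}\rho_bH-\langle Q_s\rangle$.
2. The entropy of $\rho$ is at most the mean entropy of the $\rho_b$ plus $-\sum_b p_b\ln p_b$. The blocks are disjoint subcubes, so Kraft's inequality bounds the last term by $\langle|S_s^+|\rangle\ln2$.
3. The free energy of $\mathcal J\rho_b\mathcal J^\dagger$ is at least that of $\rho$.

Together with Lemma 1, these give

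$$\langle U(S_s)\rangle\le\langle Q_s\rangle+T\ln2\,\langle|S_s^+|\rangle. \tag{8}$$

### B. Averaging over the size

Average Eq. (8) over $s\ge0$ with weights $(1-\theta)\theta^s$, where $0<\theta<1$. Let $\ell(v)$ be the first $s$ with $v\in S_s$. A site then receives weight $w_v=\theta^{\ell(v)}$, which is constant on clusters. A hop from $x$ to $y$ receives weight

$$\omega=\max\{w_v:v\in\{x,y\}^+\}.$$

Levels of neighboring sites differ by at most one. With $R=\theta^{-2}$, we have

$$\omega\le R\min(w_x,w_y). \tag{9}$$

Two cases allow better bounds. In a side hop, $x$ and $y$ share a bad triangle, so $\omega\le w_x/\theta$.

In a hop of cost $Yt$, the bad triangles at $x$ and at $y$ cover all of $\{x,y\}^+$ and meet at the two common neighbors. These sites thus lie in one cluster, and $\omega=w_x=w_y$.

## V. Order at the physical couplings

Set $t=1$ and $\theta=4/5$. We require every bad site to retain an amount $\Gamma$ of its budget after all hops other than births are paid for. Take $\tau=\Gamma/2$ and define $P=2\delta/9+W/2-\Gamma$, the amount available at an empty site with $k=1$.

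### A. Paying for the hops

Bad empty sites pay for incoming hops of atoms without contacts. A site with $k=1$ also pays up to $P$ toward the hop of an atom with contacts. By Eqs. (3) and (9), it suffices that

$$\frac\delta3\ge\Gamma,\qquad P\ge R,\qquad\frac\delta9+\frac W2\ge\Gamma+\frac{2R}X,\qquad\frac W2\ge\frac RX. \tag{10}$$

The first three conditions treat $d_v=0$ with $k=0,1,2$. If $d_v\ge1$, the site pays at most $R/X$, and two cases remain.

- If $e_v\ge1$, the budget is at least $\delta/18+\Gamma/2+W/2$. Half of the third condition suffices.
- If $e_v=0$, then $d_v\ge2$, which supplies $\Gamma$. Any payment requires $k\le5$, so $\nu_v\ge1$ and the fourth condition suffices.

Atoms with contacts pay the rest. By Table II it suffices that

$$\begin{aligned}M+W/2&\ge\Gamma+2/\theta+3\max(R,\,RX-P),\\ 2M+W/2&\ge\Gamma+3/\theta+\max(R,\,Y-P),\\ 3M&\ge\Gamma+3/\theta .\end{aligned} \tag{11}$$

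The first line covers the first two rows of the table, and the last row when $\nu_v\ge1$. The second line covers the third row. The last line covers the patterns with $\nu_v=0$.

### B. Births and long-range order

Let $\mathcal T_s$ count the triangles touching $S_s^+$. A birth lies on an edge of two good triangles, and a good triangle has only two edges that allow a hop. Hence at most $\mathcal T_s$ births are cut. Also $|S_s^+|\le\mathcal T_s/2$.

Appendix B shows that the average of $\mathcal T_s$ over $s$ is at most $414+24\sum_{v\text{ bad}}w_v$. With $g=1/Y+(T\ln2)/2$, the averaged Eq. (8) becomes

$$(\Gamma-24g)\Big\langle\sum_{v\text{ bad}}w_v\Big\rangle\le414\,g. \tag{12}$$

Assume $\Gamma>24g$. Consider a cluster $K$ with $n$ sites, and let $p$ be the perimeter of the smallest lattice hexagon containing it. Appendix B also shows that its weight, summed over all roots, satisfies

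$$\sum_o\sum_{v\in K}w_v\ge n(n+5p+150)\ge\tfrac{34}9p^2+150n. \tag{13}$$

The good triangles surrounding a cluster carry a single label (Appendix A). A triangle that is neither in a cluster nor enclosed by one is therefore linked to the exterior through good triangles, and has label A.

A cluster contains or encloses at most $p^2/6$ triangles, and has at most $2n$ bad triangles of its own. On a triangle, $n_A-(n_B+n_C)/2$ is at least $-1/2$ if the triangle is good, and at least $-1$ otherwise. There are two triangles per site, so up to boundary terms

$$1-m\le\frac1{|\Lambda|}\Big\langle\sum_K\Big(\frac{p^2}8+\frac n2\Big)\Big\rangle .$$

Sum Eq. (12) over roots within distance $r$ of $\Lambda$. Let $\Lambda$ grow and then let $r\to\infty$. Equation (13) gives

$$\liminf_{\Lambda} m\ \ge\ 1-\frac{9}{272}\,\frac{414\,g}{\Gamma-24g}\ \ge\ 1-\frac{13.7\,g}{\Gamma-24g}. \tag{14}$$

### C. Choice of constants

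Take $T=0$, $X=4$, $Y=24$ and $\Gamma=7/4$. For $1\le W\le7/2$, conditions (10) and (11) hold whenever

$$\begin{gathered}\delta\ge5.25,\qquad4\delta+9W\ge59.63,\qquad2\delta+9W\ge45.57,\\ \delta\ge58.25-V-4W,\qquad\delta\le3(V+W)-58.88,\qquad\delta\le9(V+W-33).\end{gathered}$$

All six follow from $V\ge39$ and $23-\frac92W\le\delta\le3(V+W)-59$, which are the hypotheses of Theorem 2. Equation (14) gives $\liminf m\ge1-13.7/18>0.23$, proving the theorem.

Better constants are available inside the window. For the QMC set at $\mu=24t\approx33$ K, the choice $X=4$, $Y=23$, $\Gamma=7/2$ satisfies (10) and (11). It gives $m\ge0.75$ in the ground state and long-range order for all $T\le0.19$ K.

## VI. Direct transition from vacuum to solid

Set $t=1$ and $T=0$, fix $W\ge2$, and take $V$ large and $\delta\le V$. The letter $c$ denotes constants that depend only on $W$.

Near $\mu_c$, empty regions cost almost nothing per unit area, so we must use their boundary energy. Call a bad site an *interface site* unless it is empty with $k\le1$. Let $I$ be the set of interface sites and put $J=\sum_{v\in I}w_v$.

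An atom is *lone* if its six neighbors are empty with $k=1$. These neighbors lie in one cluster. Let $\bar K$ be the cluster $K$ together with its lone atoms.

**Lemma 2.** If $v\in\bar K$ has a neighbor outside $\bar K$, then $K$ has an interface site within distance 2 of $v$.

*Proof.* A lone atom has no such neighbor, so if $v\notin I$ it is empty with $k\le1$. All its empty neighbors lie in $K$. The outside neighbor is therefore an atom $x$ that is not lone.

Go around $x$, starting from $v$, to the first site that is not empty with $k=1$. The preceding site has $x$ as its only occupied neighbor. The site reached is thus empty, lies in $K$, and has $k\ge2$. ∎

### A. Interface energy

Use the budgets at $\delta_+=\max(\delta,0)$, and let $U_+$ denote $U$ evaluated at $\delta_+$. Take $\tau=1$, $X=32$ and $Y=V/4$. Fix $\theta$ so that $36(R-1)\le1/8$.

An empty site $y$ with $k=1$ has budget at least $W/2\ge1$. It pays $w_y$ toward an incoming hop from an atom $x$ without contacts.

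If $x$ is lone, this pays in full. Indeed, all other sites of $\{x,y\}^+$ lie in the cluster of $y$. Also $\ell(x)\ge\ell(y)$, because the good site $x$ cannot enter $S_s$ before one of its neighbors does. Hence $\omega=w_y$.

If $x$ is not lone, charge the excess $(R-1)w_y$ to the interface site adjacent to $x$ found in the proof of Lemma 2. Each interface site receives at most 36 such charges.

An empty interface site has budget at least 1 and pays at most $2R/X+1/8\le1/4$. An atom with contacts has budget at least $V/3-1$ and pays at most $R(V/4+5X)$ for its own hops. For large $V$, every interface site therefore retains at least $3/4$.

It remains to count births. Every site of $S_s$ lies within $s+1$ of $o$, or within $s-\ell(K)$ of a cluster $K\subset S_s$. The target of a cut birth lies within distance 2 of $S_s$ and outside every $\bar K$. By Lemma 2, it lies within $s+3$ of $o$, or within $s-\ell(v)+4$ of some $v\in I\cap S_s$. The average number of cut births is thus at most $c(1+J)$.

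Writing a bar for the average over $s$, we obtain

$$\overline{\langle U_+(S_s)-Q_s\rangle}\ \ge\ \tfrac34\langle J\rangle-\frac cV\,(1+\langle J\rangle). \tag{15}$$

For $\delta\ge0$, Eq. (8) makes the left side nonpositive. Hence, for every root,

$$\langle J\rangle\le c/V. \tag{16}$$

This bound implies order. Apply Lemma 2 to the end of each lattice row of a cluster $K$. It gives $p\le c|I\cap K|$, so $K$ contains or encloses at most $c|I\cap K|^2$ triangles.

On the other hand, $\sum_{o\in\Lambda^+}J\ge\sum_K|K|\,|I\cap K|$. Equation (16) therefore bounds the expected fraction of sites differing from crystal A by $c/V$.

### B. Filling empty regions below the classical threshold

For $\delta<0$, the classical crystal has higher energy than the vacuum. Erased regions must then be filled with a state that includes the quantum binding energy.

Fix a small $\eta>0$, depending only on $W$. A *filler at $\mu$* is an infinite-volume state with three properties:

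- it is invariant under the translations of sublattice A;
- its energy density is nonpositive;
- each site differs from crystal A with probability at most $\eta$.

**Lemma 3.** If $\eta$ is small enough, $V$ is large, $-3W-6/(V-2)\le\mu<-3W$, and a filler exists at $\mu$, then Eq. (16) holds.

*Proof.* In a given block, let $\mathcal K$ be the union of the sets $\bar K$ with $K\subset S_s$, and put $n_I=|I\cap S_s|$. Let $G$ be the union of the three-site unit cells at distance at least 5 from the complement of $\mathcal K$. These objects are constant on the block, and $G\subset\Lambda$.

By Lemma 2, $G$ has at most $cn_I$ boundary cells, and $|\mathcal K\setminus G|\le cn_I$. The clusters in $S_s$ thus contain at most $2|G|+cn_I$ empty triangles. Equation (2) gives

$$U(S_s)\ge U_+(S_s)-|\delta||G|/3-c|\delta|n_I. \tag{17}$$

After the erasure of Lemma 1, $G$ lies in perfect crystal at distance at least 4 from every unfrozen site. Insert the filler on $G$, translated to match this crystal. Then empty every site of $G$ that is adjacent to an atom outside $G$.

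To estimate the change in energy, assign each term of $H$ periodically to a cell containing one of its sites. In the filler, the terms assigned to $G$ contribute at most $-|\delta||G|/3$ relative to the crystal. Only terms near the boundary of $G$ are modified by the insertion.

The modified repulsion terms now vanish, which can only lower the energy. Each other modified term changes by at most $c\sqrt\eta$. For hopping terms this follows from Cauchy–Schwarz, since every bond has an end that is occupied with probability at most $\eta$. The insertion therefore changes the energy by at most

$$-|\delta||G|/3+c\sqrt\eta\,n_I .$$

The resulting state cannot lie below the ground state. Repeating the derivation of Eq. (8) and using Eq. (17), the area terms cancel:

$$\langle U_+(S_s)-Q_s\rangle\le c(\sqrt\eta+|\delta|)\langle n_I\rangle .$$

The average of $n_I$ over $s$ is $J$. For small $\eta$ and large $V$, the right side is absorbed in Eq. (15), which gives Eq. (16). ∎

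### C. Continuation to the onset

The last step is a continuity argument in the spirit of Ref. [19]. Let $\mu_*$ be the infimum of the chemical potentials that admit a filler. The perfect crystal is a filler for $\mu\ge-3W$, so $\mu_*\le-3W$.

A filler has positive density. It therefore remains a filler at every larger $\mu$, where its energy density is strictly negative. Hence $\mu_*\ge\mu_c$, and Theorem 1(b) places $\mu_*$ in the range of Lemma 3 unless $\mu_*=-3W$. By weak compactness, a filler exists at $\mu_*$ itself. Equation (16) thus holds for all $\mu_*\le\mu\le V/2$.

At $\mu_*$, average the ground states in $\Lambda$ over sublattice translations and take a limit. The resulting state has the ground-state energy density. Each site differs from crystal A with probability at most $c/V$, which is below $\eta$ for large $V$.

If $\mu_*>\mu_c$, this energy density is strictly negative. The state is then a filler at a slightly smaller $\mu$, contradicting the definition of $\mu_*$. Hence $\mu_*=\mu_c$, and Theorem 3 follows.

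Since the energy density is concave in $\mu$, every translation-invariant ground state with $\mu_c<\mu<V/2$ has density $1/3+O(t/V)$.

## VII. Discussion

The C1/3 assignment of Ref. [1] is now proved for three of its four parameter sets, with $V'$ included and over windows 70 to 120 K wide. The analysis also shows that a small ratio $t/V$ does not determine the submonolayer phase. That is governed by $|V'|/t$, whose threshold tends to 2 as $V/t\to\infty$.

The published QMC value is $|V'|/t=2.00(2)$. A shift of about one error bar would remove the binding advantage established by Eq. (6). This is consistent with the near degeneracy of liquid and solid in continuum calculations [6], although our theorems concern only the lattice model.

Three questions remain open. First, we have not shown that $v_0\le39$ in Theorem 3. For the QMC and MP2 sets near onset, the proved statements are Theorem 1(b) and Eq. (7), which do not exclude a narrow intermediate phase. Second, the DFT repulsion is too weak for Theorem 2. Third, at finite $V$ we have not proved a spectral gap or a density of exactly $1/3$.

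## Appendix A: The erasure map

Write $S=S_s$ and $F=S^+$, and let $\Omega$ be a connected component of the complement of $S$. Since $S$ is connected, the triangles meeting both $S$ and $\Omega$ form a single closed chain, with consecutive triangles sharing an edge. They are all good because $S=\mathrm{cl}(S)$.

These triangles therefore have one label, which we assign to $\Omega$. On the chain, the configuration agrees with the crystal of that label.

Call the crystal of the unbounded component the reference crystal. Choose a shift $u_\Omega$ that carries the crystal of $\Omega$ onto it. The three possible shifts can be taken as the corners of an elementary triangle, with zero for the reference label.

Define $\tilde\sigma$ to be the translated configuration on each set $(\Omega\setminus F)+u_\Omega$, and the reference crystal elsewhere. Before shifting, the sets $\Omega\setminus F$ are at mutual distance at least 4. Afterward their distance is at least 3, so no neighborhood $\{v\}^+$ meets two of them.

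Equation (2) then gives

$$U(\tilde\sigma)=\sum_\Omega\sum_{v\in\Omega}U_v(\sigma)=U(\sigma)-U(S).$$

The map is injective on the block and matches its internal hops one to one.

It remains to check the boundary condition. Suppose $S$ or a bounded component contains a site outside $\Lambda$. Follow a lattice ray from that site, within a half-plane disjoint from $\Lambda$. Each chain it crosses contains a triangle in that half-plane, and so has label A.

The reference crystal is then A, and any component containing such a site is not shifted. A shifted component lies inside $\Lambda$, and $(\Omega\setminus F)+u_\Omega\subset\Omega$. Thus $\tilde\sigma$ obeys the boundary condition, and $\mathcal J|\sigma\rangle=|\tilde\sigma\rangle$ proves Lemma 1.

## Appendix B: Geometric counts

**Triangles touching the frozen set.** They are covered by a hexagon of radius $s+3$ about $o$, together with hexagons of radius $s-\ell(v)+2$ about the bad sites $v\in S_s$.

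A hexagon of radius $r$ contains $6r^2$ triangles, and moving it by one step covers $4r$ new ones. Add the bad sites in order of level. They can be ordered so that each is adjacent to a site whose hexagon of the same radius is already covered. Hence

$$\mathcal T_s\le6(s+3)^2+4\sum_{v\in S_s\text{ bad}}\big(s-\ell(v)+2\big).$$

For $\theta=4/5$, the variable $s$ has mean 4 and variance 20. So does $s-\ell$ conditioned on $s\ge\ell$. The average is therefore at most $414+24\sum_{v\text{ bad}}w_v$.

**Weight of a cluster.** The perimeter $p$ is the sum of the three widths of $K$, measured in lattice rows. The sites at distance $i\ge1$ from $K$ contain a simple cycle whose widths exceed those of $K$ by at least $2i$.

Each step of the cycle changes two row coordinates by one, and each width is traversed twice. The cycle thus has at least $p+6i$ sites. A root at distance $i$ gives $K$ weight at least $\theta^{i-1}$, and a root in $K$ gives weight 1. Each site of $K$ therefore receives total weight at least

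$$n+\sum_{i\ge1}\theta^{i-1}(p+6i)=n+5p+150 .$$

Finally, build $K$ one triangle at a time, starting from $n=p=3$. A triangle that adds one site raises $p$ by at most 1. A triangle that adds two sites raises it by at most 3. Hence $p\le3n/2$, which completes Eq. (13).
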